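\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hyp}{\mathrm{hyp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\PSL}{PSL}
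\DeclareMathOperator{\Hit}{Hit}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\hol}{hol}

\title{Period matrices of Fock bundles\\ and Hitchin components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kydonakis, Reid and Thomas map a neighborhood of the Fuchsian locus in the moduli space of higher complex structures to the Hitchin component, by solving a Hitchin-like equation on Fock bundles. We give a short proof of their theorem, for the same neighborhood and the same map. At each point of the surface a Fock field has a period matrix $C$, and the construction is governed by the linear equation $a_y-Ca_x=b$. Its real and imaginary parts give a closed formula for the canonical connection, and a second use of it inverts the linearized problem. Stokes' theorem then shows that the map is a local diffeomorphism along the Fuchsian locus. No Higgs bundle theory is used.
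\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{Context}

Let $S$ be a closed connected oriented surface of genus $g\geq 2$. Uniformization identifies Teichm\"uller space with a component of the $\PSL_2(\R)$-character variety of $S$. Hitchin \cite{Hit92} found an analogous component $\Hit_n(S)$ for $\PSL_n(\R)$. He parametrized it by Higgs bundles on a fixed Riemann surface, a description which hides the action of the mapping class group $\Mod(S)$.

Fock and Thomas \cite{FT} introduced \emph{higher complex structures} and conjectured that their moduli space $\T^n(S)$ is canonically diffeomorphic to $\Hit_n(S)$. Nolte \cite{Nolte} described $\T^n(S)$ as a vector bundle over Teichm\"uller space and proved the conjecture for $n=3$.

For general $n$, Kydonakis, Reid and Thomas \cite{KRT} encode a higher complex structure by a \emph{Fock field}, an endomorphism-valued 1-form $\Phi$ with commuting nilpotent values. A suitable hermitian structure determines a connection $d_A$ with $d_A\Phi=0$, and $\Phi+d_A+\Phi^*$ is flat when
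\begin{equation}\label{eq:main}
F(A)+[\Phi\wedge\Phi^*]=0.
\end{equation}
Their main theorem solves this equation near the Fuchsian locus and obtains a canonical map to $\Hit_n(S)$. According to a recent preprint of Chatzimarkou \cite{Cha}, existence and uniqueness cannot both hold for all Fock fields when $n\geq3$.

We know of only one proof of this theorem, that of \cite{KRT}; the account of the local theory in \cite{Cha} relies on it. It studies the involutions negating a principal nilpotent element, computes the cohomology of $\ad_\Phi$ and the action of these involutions on it, and builds $d_A$ by a filling-in procedure for transverse pairs of Fock fields. It then works on a Banach manifold of Fock fields, and calls on nonabelian Hodge theory both for the Fuchsian solutions and for the local invertibility of the map. The proof given here needs none of these steps.

\subsection{Results and structure}

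In a suitable orthonormal frame, a Fock field for $\PSL_n(\C)$ reads $\Phi=X\,dx+Y\,dy$, where $X$ and $Y$ are commuting complex symmetric matrices. A rank count shows that the rule
\[
[Y,v]=[X,Cv]
\]
defines an operator $C$ on antisymmetric matrices, which we call the \emph{period matrix}. Positivity of the hermitian structure makes $\Im C$ invertible. The condition $d_A\Phi=0$ becomes $a_y-Ca_x=b$, where the connection form $a$ is real, and we solve it by taking real and imaginary parts. This proves the first two statements below for every complex simple Lie group $G$. The terms are defined in Section \ref{sec:prelim}.

\begin{introtheorem}[Theorem \ref{thm:connection}]
A $G$-Fock bundle $(P,\Phi,\sigma)$ with a compatible positive hermitian structure carries exactly one unitary $\sigma$-invariant connection with $d_A\Phi=0$.
\end{introtheorem}

\begin{introtheorem}[Theorem \ref{thm:elliptic}]
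At every compatible positive hermitian structure, the linearization of Equation \eqref{eq:main} is an elliptic isomorphism.
\end{introtheorem}

The main theorem is the following. It consists of Theorems 5.6 and 6.6 of \cite{KRT}, and $\T^n_*(S)$ is the set considered there (see Definition \ref{def:star}).

\begin{introtheorem}[Theorems \ref{thm:map} and \ref{thm:local}]
The set $\T^n_*(S)$ is a $\Mod(S)$-invariant open neighborhood of the Fuchsian locus in $\T^n(S)$. Solving Equation \eqref{eq:main} defines a canonical, smooth, $\Mod(S)$-equivariant map $\T^n_*(S)\to\Hit_n(S)$, which is a local diffeomorphism near the Fuchsian locus.
\end{introtheorem}

Section \ref{sec:period} treats the period matrix and the connection, and Section \ref{sec:nbhd} the rest. No result of \cite{KRT} is used. Besides standard elliptic and Teichm\"uller theory, we quote three facts, all stated in Section \ref{sec:prelim}: Kostant's conjugacy theorem, Nolte's description of the source of the map, and Goldman's local description of its target.

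Several ideas come from earlier work. The plan of combining a coercive estimate, the implicit function theorem and continuation along rays of harmonic structures is that of \cite{KRT}, and the estimate goes back to Hitchin's for Higgs bundles \cite{Hit87}. The rank count is an argument of Kostant and Rallis \cite{KR}. An operator closely related to $C$, written in complex coordinates, serves to express positivity in \cite[Section 7.1]{KRT} and in \cite{Cha}. The closed forms of Section \ref{sec:local} are the tangent vectors to Hitchin's section, whose pairings were studied by Labourie and Wentworth \cite{LW}. Our contribution is to reduce all the algebra to one linear equation, and to replace the comparison with Higgs bundles by one integral.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and states the results we quote. The definitions are those of \cite{KRT}, and all objects are smooth unless a Sobolev class is indicated.

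\subsection{Fock bundles}

Let $G$ be a complex simple Lie group with Lie algebra $\g$. We write $\tr(xy)$ for the Killing form, or for the trace form if $\g=\mathfrak{sl}_n(\C)$. A nilpotent element is \emph{principal} if its centralizer has dimension $\rk\g$. By Kostant's theorem \cite[Corollary 5.5]{Kost}, the principal nilpotent elements form a single adjoint orbit.

Let $\sigma_0$ be the complexification of a Cartan involution of the split real form. A reduction of a principal $G$-bundle $P$ to the fixed group of $\sigma_0$ gives an involution $\sigma$ of the adjoint bundle, and a $\tr$-orthogonal splitting $\g_P=\fk\oplus\fm$ into its $+1$ and $-1$ eigenbundles. We use the letters $\g,\fk,\fm$ for fibers as well. As $\dim\fk$ is the number of positive roots,
\begin{equation}\label{eq:dim}
2\dim\fk=\dim\g-\rk\g.
\end{equation}

\begin{definition}
A \emph{$G$-Fock bundle} $(P,\Phi,\sigma)$ consists of such a reduction and a \emph{Fock field}, that is, a form $\Phi\in\Omega^1(S,\fm)$ with $[\Phi\wedge\Phi]=0$ whose value on each non-zero real tangent vector is principal nilpotent.
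\end{definition}

A \emph{hermitian structure} $\rho$ is a field of conjugations of $\g_P$ with respect to compact real forms. We put $x^*=-\rho(x)$, so that $(x,y)=\tr(x^*y)$ is a hermitian metric. The structure is \emph{compatible} if it commutes with $\sigma$. In that case $\bar x=\sigma\rho(x)$ is a split real structure, to which the word ``real'' and the symbols $\Re$, $\Im$ will refer. We have $x^*=\bar x$ on $\fm$ and $x^*=-\bar x$ on $\fk$. The unitary $\sigma$-invariant connections form an affine space over $\Omega^1(S,\fk_\R)$, where $\fk_\R$ is the real part of $\fk$. For $\mathfrak{sl}_n(\C)$, one may picture $\fk$ and $\fm$ as the antisymmetric and the traceless symmetric matrices, with entrywise conjugation.

For a $\g_P$-valued 1-form $\alpha=\alpha_x\,dx+\alpha_y\,dy$ in oriented coordinates, set
\begin{equation}\label{eq:form}
\langle\alpha,\alpha\rangle=-\tfrac i2\tr(\alpha^*\wedge\alpha)=\Im(\alpha_x,\alpha_y)\,dx\wedge dy.
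\end{equation}
The structure $\rho$ is \emph{positive} for $\Phi$ if, at every point of $S$, we have $\langle\alpha,\alpha\rangle>0$ for all non-zero $\alpha=[\Phi,\xi]$ with $\xi\in\g$.

Fix a compatible $\rho$. By polar decomposition, any other hermitian structure is the conjugate of $\rho$ by $e^\eta$ for a unique $\eta=\eta^*$. It is therefore compatible exactly when $\sigma(\eta)=\eta$, that is, when $\eta=iu$ with $u\in\Omega^0(S,\fk_\R)$. We denote it by $\rho^u$. The gauge transformation $e^{-iu}$ preserves $\sigma$ and carries $(\Phi,\rho^u)$ to $(\Phi^u,\rho)$, where
\[
\Phi^u=e^{-iu}\,\Phi\, e^{iu}.
\]
Varying the hermitian structure thus amounts to replacing $\Phi$ by $\Phi^u$.

\subsection{The two moduli spaces}

A \emph{higher complex structure} of order $n$ is given by a complex structure $j$ on $S$, with canonical bundle $K$, and sections $\mu=(\mu_3,\dots,\mu_n)$ with $\mu_k\in\Gamma(K^{1-k}\otimes\bar K)$. The pair $(j,\mu)$ stands for the ideal $\langle p^n,-\bar p+\sum\mu_kp^{k-1}\rangle$ in $\operatorname{Sym}(T^\C S)$, where $p=\partial_z$. The space $\T^n(S)$ is the quotient by Hamiltonian isotopies of $T^*S$ which preserve the zero section. Let $e^{2\varphi}|dz|^2$ be the conformal metric of curvature $-4$. The structure is \emph{harmonic} if $e^{2(k-1)\varphi}\bar\mu_k$ is a holomorphic $k$-differential for each $k$.

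\begin{theorem}[{Nolte \cite[Theorem 1.1 and Section 8]{Nolte}}]
The space of harmonic structures modulo $\mathrm{Diff}_0(S)$ maps to $\T^n(S)$ by a $\Mod(S)$-equivariant diffeomorphism. Thus $\T^n(S)$ is the vector bundle over Teichm\"uller space with fibers the harmonic tuples $\mu$, and it has real dimension $(2g-2)(n^2-1)$.
\end{theorem}

As in \cite{KRT}, we work with this model of $\T^n(S)$. Its zero section is the \emph{Fuchsian locus}.

A \emph{Fuchsian representation} is the holonomy of a hyperbolic structure on the oriented surface $S$, followed by the irreducible representation $\PSL_2(\R)\to\PSL_n(\R)$. The \emph{Hitchin component} $\Hit_n(S)$ is the component of the character variety containing these. They are absolutely irreducible, so by \cite{Gol} the character variety is a manifold of dimension $(2g-2)(n^2-1)$ near them. Its tangent space is the first cohomology of the flat adjoint bundle, and a path of flat connections has velocity $[\dot\nabla]$. A map to $\Hit_n(S)$ is called smooth if it is locally given by a smooth family of representations.

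\section{The period matrix and the canonical connection}\label{sec:period}

We now turn the condition $d_A\Phi=0$ into a linear equation which can be solved by hand. Let $(P,\Phi,\sigma)$ be a $G$-Fock bundle and write $\Phi=X\,dx+Y\,dy$ in oriented coordinates, so that $X$ and $Y$ are commuting principal nilpotent elements of $\fm$.

\subsection{The period matrix}

\begin{lemma}\label{lem:rank}
The map $\ad_X$ is injective from $\fk$ to $\fm$ and surjective from $\fm$ to $\fk$. Moreover $[X,\g]=[Y,\g]$, and hence $[X,\fk]=[Y,\fk]$.
\end{lemma}

\begin{proof}
Up to sign the two maps are transposes of each other, so they have the same rank. Their ranks add up to $\dim\g-\rk\g$, so each equals $\dim\fk$ by \eqref{eq:dim}. In particular the centralizer $Z$ of $X$ lies in $\fm$, whence $[Z,Z]\subset Z\cap\fk=0$. Since $Y\in Z$, the centralizer of $Y$ contains $Z$, and it equals $Z$ by dimension. Thus $[X,\g]=Z^\perp=[Y,\g]$, and we intersect with $\fm$.
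\end{proof}

The map $\xi\mapsto[\Phi,\xi]$ has kernel $Z$ and so has constant rank. It follows that positivity is a $C^0$-open condition on Fock fields.

\begin{definition}
The \emph{period matrix} of $\Phi$ is the endomorphism $C$ of $\fk$ defined by $[Y,v]=[X,Cv]$.
\end{definition}

For every $\fk$-valued 1-form $a$ we then have
\begin{equation}\label{eq:wedge}
[a\wedge\Phi]=[\Phi\wedge a]=[X,\,a_y-Ca_x]\,dx\wedge dy,
\end{equation}
and this vanishes only if $a_y=Ca_x$.

\begin{lemma}\label{lem:linear}
Let $\rho$ be compatible and positive, and work at a point of $S$.
\begin{enumerate}
\item Every non-zero $\fk$-valued 1-form $w$ with $[\Phi\wedge w]=0$ satisfies $\langle w,w\rangle>0$.
\item For every $b\in\fk$, the equation $a_y-Ca_x=b$ has exactly one real solution:
\begin{equation}\label{eq:solution}
a_x=-(\Im C)^{-1}\Im b,\qquad a_y=\Re b+(\Re C)\,a_x.
\end{equation}
\end{enumerate}
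\end{lemma}

\begin{proof}
By Lemma \ref{lem:rank} there is $\xi\in\fm$ with $[X,\xi]=w_x$. Since $[X,Y]=0$, we have $[\Phi\wedge[\Phi,\xi]]=0$. So $w$ and $[\Phi,\xi]$ both solve $a_y=Ca_x$ and have the same $dx$-component. Hence $w=[\Phi,\xi]$, and the first claim is positivity. Applied to $w=v\,dx+Cv\,dy$ with $v\neq0$ real, it gives $(v,(\Im C)v)>0$. So $\Im C$ is invertible, and \eqref{eq:solution} follows by separating real and imaginary parts.
\end{proof}

\begin{remark}
For $\g=\mathfrak{sl}_2(\C)$ we have $Y=\tau X$, and $C=\tau$ is the modulus of the complex structure induced by $\Phi$. In general $\Im C>0$ plays the part of Riemann's bilinear inequality, which explains the name.
\end{remark}

\subsection{The canonical connection}

\begin{theorem}\label{thm:connection}
If $\rho$ is compatible and positive, there is exactly one unitary $\sigma$-invariant connection $d_A$ with $d_A\Phi=0$.
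\end{theorem}

\begin{proof}
Start from any unitary $\sigma$-invariant connection $D$, for which
\[
D\Phi=(D_xY-D_yX)\,dx\wedge dy.
\]
The values of $X$ lie in one adjoint orbit, whose tangent space at $X$ is $[X,\g]$. Hence $D_yX\in[X,\g]\cap\fm=[X,\fk]$, and likewise $D_xY\in[Y,\fk]=[X,\fk]$. Therefore $D\Phi=-[X,b]\,dx\wedge dy$ for a unique smooth local section $b$ of $\fk$. By \eqref{eq:wedge}, the connection $d_A=D+a$ satisfies $d_A\Phi=0$ if and only if $a_y-Ca_x=b$. The only real solution is \eqref{eq:solution}. It is smooth, and by uniqueness the local solutions agree on overlaps.
\end{proof}

Since $\Phi^*=\bar\Phi$, the connection $\nabla=\Phi+d_A+\Phi^*$ is real. Conjugating $d_A\Phi=0$ and $[\Phi\wedge\Phi]=0$ gives the same identities for $\Phi^*$, so the curvature of $\nabla$ is
\[
\F(\Phi)=F(A)+[\Phi\wedge\Phi^*]\in\Omega^2(S,\fk_\R).
\]
We call $\rho$ a \emph{solution} for $\Phi$ if it is compatible and positive and $\F(\Phi)=0$.

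\section{Solutions near the Fuchsian locus}\label{sec:nbhd}

We show that solutions persist under deformation, for any $G$, and then specialize to $\PSL_n(\C)$ to construct the map. We write $H_l$ for the Sobolev space of sections with $l$ derivatives in $L^2$.

\subsection{Linearization}

\begin{theorem}\label{thm:elliptic}
Let $\rho$ be compatible and positive for $\Phi$. Then $Lu=\frac{d}{dt}\big|_{t=0}\F(\Phi^{tu})$ is an elliptic operator of order two, and it is an isomorphism $H_{l+2}(\fk_\R)\to H_l(\Lambda^2T^*S\otimes\fk_\R)$ for all $l\geq0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:linear}, for each $\fk_\R$-valued 1-form $\beta$ there is a unique real form $J\beta$ such that $w=J\beta-i\beta$ satisfies $[\Phi\wedge w]=0$. This defines a smooth bundle endomorphism $J$. By \eqref{eq:form} and the same lemma,
\begin{equation}\label{eq:J}
-\tr(\beta\wedge J\beta)=\langle w,w\rangle>0\qquad\text{for }\beta\neq0.
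\end{equation}
We have $\dot\Phi=i[\Phi,u]$. Differentiating $d_A\Phi=0$ gives $[\Phi\wedge(\dot A-i\,d_Au)]=0$, which says that $\dot A=Jd_Au$. Hence
\[
Lu=d_AJd_Au+2\Re\big[\Phi^*\wedge i[\Phi,u]\big].
\]
Taking $\beta=\theta\otimes v$ in \eqref{eq:J}, with $\theta\neq0$ a real covector, shows that the symbol $v\mapsto\theta\wedge J(\theta\otimes v)$ is injective. So $L$ is elliptic. By Stokes' theorem, the invariance of $\tr$ and the identity $[\Phi,u]^*=[\Phi^*,u]$,
\[
\int_S\tr(u\,Lu)=-\int_S\tr(d_Au\wedge Jd_Au)+4\int_S\big\langle[\Phi,u],[\Phi,u]\big\rangle.
\]
The first term is positive definite in $d_Au$ at each point, by \eqref{eq:J}. The second is positive definite in $u$, because $\rho$ is positive and $\ad_X$ is injective on $\fk$. The left side is therefore at least $c\|u\|_{H_1}^2$ for some $c>0$. By the Lax--Milgram lemma $L:H_1\to H_{-1}$ is an isomorphism, and elliptic regularity gives the claim.
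\end{proof}

\subsection{Deforming solutions}

\begin{proposition}\label{prop:open}
Let $\rho$ be a solution for $\Phi_0$ and let $l\geq2$. There are neighborhoods $\mathcal U$ of $\Phi_0$ in $H_l(T^*S\otimes\fm)$ and $\mathcal V$ of $0$ in $H_l(\fk_\R)$, and a smooth map $u:\mathcal U\to\mathcal V$, with the following property. For every Fock field $\Phi\in\mathcal U$, the structure $\rho^{u(\Phi)}$ is a solution, and it is the only solution $\rho^v$ with $v\in\mathcal V$.
\end{proposition}

\begin{proof}
We first extend $\F$ to forms which need not be Fock fields. The bundle map $T_\Phi:a\mapsto[\Phi\wedge a]$ on $T^*S\otimes\fk_\R$ is injective for $\Phi=\Phi_0$ by Lemma \ref{lem:linear}, hence for every $\fm$-valued 1-form $\Phi$ which is $C^0$-close to $\Phi_0$. With $D$ as above and transposes taken for fixed Euclidean metrics, put
\[
d_A=D-(T_\Phi^tT_\Phi)^{-1}T_\Phi^t\,D\Phi.
\]
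For a positive Fock field this is the connection of Theorem \ref{thm:connection}.

On a surface, smooth functions act smoothly on $H_l\subset C^0$ by composition, and the products $H_l\times H_{l-1}\to H_{l-1}$ and $H_{l-1}\times H_{l-1}\to H_{l-2}$ are continuous. So $(\Phi,u)\mapsto\F(\Phi^u)$ is a smooth map from a neighborhood of $(\Phi_0,0)$ in $H_l\times H_l$ to $H_{l-2}$. Its $u$-derivative at $(\Phi_0,0)$ is the isomorphism $L$, and the implicit function theorem provides the unique small zero $u(\Phi)$.

Now let $\Phi\in\mathcal U$ be a smooth Fock field. Then $u=u(\Phi)$ solves a quasilinear system with smooth coefficients, at most quadratic in $du$. The principal part depends only on the values of $\Phi$ and $u$, so it is elliptic if the neighborhoods are small. As $du\in L^p$ for all $p<\infty$, the $L^p$ and Schauder estimates \cite[Chapter 6]{Mor} show that $u$ is smooth. Finally $\Phi^u$ is a Fock field $C^0$-close to $\Phi_0$, so it is positive.
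\end{proof}

\subsection{The map to the Hitchin component}

Let $(j,\mu)$ be a higher complex structure. The bundle
\[
V=K^{(n-1)/2}\oplus K^{(n-3)/2}\oplus\dots\oplus K^{(1-n)/2}
\]
has a symmetric pairing, which matches each summand with its dual, and a hermitian metric, for which the powers of $e^\varphi dz$ form a unitary frame. These define a $\PSL_n(\C)$-bundle $P$ with commuting involutions $\sigma$ and $\rho_\hyp$. All three are associated with the unit circle bundle of $K$, so the choice of $K^{1/2}$ plays no role. In the unitary frame, and with $E_{m+1,m}$ the elementary matrices, let
\[
N=\sum_{m=1}^{n-1}\sqrt{m(n-m)}\,E_{m+1,m},\qquad h=[N^*,N]=\operatorname{diag}(n-1,n-3,\dots,1-n).
\]
The Fock field of $(j,\mu)$ is
\begin{equation}\label{eq:model}
\Phi=\Phi_1\,dz+\sum_{k=3}^n\mu_k\Phi_1^{k-1}\,d\bar z,\qquad\Phi_1=e^\varphi N.
\end{equation}
It is indeed a Fock field: $N$ is symmetric for the pairing, and the value of $\Phi$ on a non-zero real vector is a polynomial in $N$ with no constant term and a non-zero linear term. A constant diagonal gauge transformation turns it into the model used in \cite{KRT}.

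If $\mu=0$, then $\rho_\hyp$ is a solution. It is positive because $\Phi$ has type $(1,0)$. Using $[h,N]=-2N$, we see that the Levi-Civita connection $A=\frac12(\bar\partial\varphi-\partial\varphi)h$ satisfies $d_A\Phi=0$, and that
\[
\F(\Phi)=(\varphi_{z\bar z}-e^{2\varphi})\,h\;dz\wedge d\bar z=0
\]
since the curvature is $-4$. Here $\nabla$ is the Cartan connection of the hyperbolic metric, written in the copy of $\mathfrak{sl}_2$ spanned by $N,h,N^*$. Its holonomy is the Fuchsian representation uniformizing $j$.

For $t\in[0,1]$, put $t\cdot\mu=(t\mu_3,t^2\mu_4,\dots,t^{n-2}\mu_n)$.

\begin{definition}\label{def:star}
The set $\T^n_*(S)$ consists of the classes of harmonic structures $(j,\mu)$ for which there is a continuous path $(\rho_t)_{0\leq t\leq1}$, starting at $\rho_\hyp$, such that $\rho_t$ is a solution for the Fock field of $(j,t\cdot\mu)$.
\end{definition}

We use the $H_3$ topology on hermitian structures. By Proposition \ref{prop:open}, any $H_l$ with $l\geq2$ gives the same paths.

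\begin{theorem}\label{thm:map}
The set $\T^n_*(S)$ is open, $\Mod(S)$-invariant, and contains the Fuchsian locus. The path $\rho_t$ is unique, and the holonomy of $\nabla$ at $t=1$ defines a smooth $\Mod(S)$-equivariant map $\hol:\T^n_*(S)\to\Hit_n(S)$.
\end{theorem}

\begin{proof}
For $\mu=0$ the constant path will do. Represent a small ball in Teichm\"uller space by a smooth family of complex structures, and let $B$ be the part of $\T^n(S)$ above it. The ball is contractible, so the unit circle bundles can be identified smoothly with one another. Then \eqref{eq:model} is a smooth family of Fock fields $(\Phi_b)_{b\in B}$ on a fixed $(P,\sigma,\rho_\hyp)$.

Consider the Hausdorff space of pairs $(b,\rho)$ with $\rho$ a solution for $\Phi_b$. By Proposition \ref{prop:open}, its projection to $B$ is a local homeomorphism with smooth local sections. So the ray $t\mapsto(j,t\cdot\mu)$ has at most one lift starting at $\rho_\hyp$. If it has one, cover the lift by finitely many local sections. These also lift all nearby rays, with endpoints depending smoothly on $(j,\mu)$. This proves uniqueness, openness and smoothness.

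Write $\rho_t=\rho_\hyp^{u_t}$ and conjugate by $e^{-iu_t}$. We get a continuous path of flat connections on one $\PSL_n(\R)$-bundle, starting at the Fuchsian one, so their holonomies lie in $\Hit_n(S)$. Lastly, an orientation-preserving diffeomorphism of $S$ pulls back the path for $(j,\mu)$ to the path for the pulled-back structure. Hence $\hol$ is well defined on isotopy classes and equivariant.
\end{proof}

\subsection{The differential along the Fuchsian locus}\label{sec:local}

\begin{theorem}\label{thm:local}
The map $\hol$ is a local diffeomorphism near the Fuchsian locus.
\end{theorem}

\begin{proof}
The two spaces have the same dimension, so it is enough to show that $d\hol$ is injective at each point $(j,0)$. Take a path $(j_s,\mu(s))$ of harmonic structures through $(j,0)$ with non-zero velocity in $\T^n(S)$. Let $\mu_2(s)$ be the Beltrami coefficient of $j_s$ with respect to $j$, and let a dot denote the derivative at $s=0$. For some $k\in\{2,\dots,n\}$ there is a holomorphic $k$-differential $q$ on $(S,j)$ with
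\begin{equation}\label{eq:pair}
\int_Sq\,\dot\mu_k\;dz\wedge d\bar z\neq0.
\end{equation}
Indeed, if the velocity has a non-zero image in Teichm\"uller space, this holds with $k=2$, by the duality between that tangent space and quadratic differentials \cite[Chapter 7]{IT}. Otherwise some $\dot\mu_k$ with $k\geq3$ is non-zero. It is harmonic because $\mu(0)=0$, and we take $q=e^{2(k-1)\varphi}\,\overline{\dot\mu_k}$.

Let $\Phi(s)=\Phi_1(s)\,dz+\Phi_2(s)\,d\bar z$ be the corresponding Fock fields, conjugated so that $\rho_\hyp$ is the solution, where $z$ is holomorphic for $j$. Two properties of \eqref{eq:model} survive this conjugation. First, $\Phi_1(s)$ is nilpotent, so $\tr\Phi_1(s)^k=0$. Second, on the vector $v_s=\partial_{\bar z}-\mu_2(s)\partial_z$, which has type $(0,1)$ for $j_s$, we have
\[
\Phi(s)(v_s)=\sum_{m=3}^n\mu_m(s)\,\Phi(s)(\bar v_s)^{m-1},
\]
with the tensors $\mu_m(s)$ written in the frame $(\bar v_s,v_s)$. Differentiating the two identities gives
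\begin{equation}\label{eq:dots}
\tr(N^{k-1}\dot\Phi_1)=0,\qquad\dot\Phi_2=\sum_{m=2}^n\dot\mu_m\,(e^\varphi N)^{m-1}.
\end{equation}

Now consider the globally defined $\fm$-valued form
\[
\alpha=q\,(e^{-\varphi}N^*)^{k-1}\,dz.
\]
It is closed for the Fuchsian connection $\nabla$. Indeed $d_A\alpha=0$ because $q$ is holomorphic and $[h,N^*]=2N^*$, while $[\Phi\wedge\alpha]=0$ by type and $[\Phi^*\wedge\alpha]=0$ because powers of $N^*$ commute.

We pair $\alpha$ with $\dot\nabla=\dot\Phi+\dot A+\dot\Phi^*$. The term $\dot A$ contributes nothing since $\fk\perp\fm$. Neither does $\dot\Phi^*$, by the conjugate of the first identity in \eqref{eq:dots}. The second identity leaves
\[
\tr(\alpha\wedge\dot\nabla)=\tr\big((N^*)^{k-1}N^{k-1}\big)\;q\,\dot\mu_k\;dz\wedge d\bar z.
\]
The constant is positive, so the integral over $S$ is non-zero by \eqref{eq:pair}. By Stokes' theorem $\dot\nabla$ is not $\nabla$-exact, which means that the velocity has a non-zero image under $d\hol$.
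\end{proof}

\end{document}
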